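# Fermat's Little Theorem and the Congruence Property in Rational Conformal Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coste and Gannon proved that the representation of $\mathrm{SL}_2(\mathbb Z)$ attached to a rational conformal field theory is trivial on $\Gamma(N)$ when the order $N$ of the matrix $T$ is odd. We give a short elementary proof, which works for even $N$ as well. Fermat's little theorem, applied to the trace of one braid, determines the Galois action on $STS^{-1}$. The same trace lets us treat the primes dividing $N$ one at a time. The proof needs no congruence subgroup theorem, Schur multiplier, orbifold or Drinfeld centre.

## 1. Introduction

The characters of a rational conformal field theory (RCFT) transform under a representation $\rho$ of $\mathrm{SL}_2(\mathbb Z)$, whose matrices are indexed by the finite set $\Phi$ of primary fields. Put

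$$s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u=sts^{-1}=\begin{pmatrix}1&0\\-1&1\end{pmatrix},$$

and let $S,T,U$ be their images under $\rho$. Write $\mathrm{SL}_2(N)$ for $\mathrm{SL}_2(\mathbb Z/N\mathbb Z)$, and $\Gamma(N)$ for the kernel of $\mathrm{SL}_2(\mathbb Z)\to \mathrm{SL}_2(N)$. The RCFT has the *$\Gamma(N)$ congruence property* if $\rho$ is trivial on $\Gamma(N)$. Its characters are then modular functions of level $N$.

We prove, in Theorem 5, that every RCFT has this property with $N$ the order of $T$. The statement is known. Our contribution is a simpler proof.

Coste and Gannon [CG2, Theorem 4] settled the case of odd $N$. From Bantay's indicator formula [By1] they extracted one relation between $S$ and $T$. To see that this relation suffices, they used Mennicke's congruence subgroup theorem for $\mathrm{SL}_2(\mathbb Z[\frac12])$ [Me] and a presentation of that group [Hu]. For even $N$ they gave a sufficient condition (their Theorem 2) and predicted the general result (their Conjecture 3).

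The later proofs follow two routes. Bantay [By2] and, for conformal nets, Xu [X] work in the permutation orbifolds of the theory. Ng and Schauenburg [NS], extending work of Sommerhäuser and Zhu [SZ], construct modular-equivariant Frobenius–Schur indicators on the Drinfeld centre, and deduce that $\rho$ is *scalar* on a congruence subgroup. Dong, Lin and Ng [DLN] remove the scalars by means of Beyl's computation of the Schur multiplier of $\mathrm{SL}_2(N)$ [Bl]. They then obtain the Galois symmetry of $T$ by a further argument with indicators.

We return to the plan of [CG2], which is to find enough relations between $S$ and $T$ directly. Let $D_a$ be the diagonalised fusion matrix of a primary field $a$. Each entry of $U^qD_aU^{-q}$ is a sum of $q$th roots of a single number (Lemma 2), and we use this fact twice.

* For a large prime $q$, we raise the sum to the $q$th power and reduce mod $q$. This shows that the Galois automorphism $\sigma_q$ sends $U^q$ to a multiple of $U$.
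* For $q$ dividing the level, the entry vanishes unless these roots lie in the cyclotomic field of the theory. This shows that the parts of $T$ and $U$ belonging to different primes commute.

We thus get a relation for every Galois automorphism, and need only consider prime power levels. A few lines of coset counting then replace Mennicke's theorem.

Several ingredients are borrowed. Lemma 2 is in substance the generalisation in [NS] of Bantay's formula (see also [BJT]). We prove it directly, using a root of the full twist as in [RJ]. Reducing the trace of a rotation modulo a prime is familiar from periodic knots and 3-manifolds [Mu, Q] and from Cauchy's theorem for Hopf algebras [KSZ]. Our use of large primes imitates Landau's proof that cyclotomic polynomials are irreducible [La]. Lemma 1 is a standard kind of presentation (compare [Co, CF]). Applying $\sigma_\ell$ and $\sigma_\ell^2$ to $(ST)^3=I$ comes from [CG2]. What appears to be new is the direct derivation of Propositions 3 and 4 from Lemma 2.

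Section 2 contains the whole proof, and §3 gives two illustrations.

## 2. Why every RCFT has the congruence property

### 2.1. The data of an RCFT

We use the following three groups of standard facts.

**Modular data** [MS, AM]. The matrix $S$ is symmetric, and $S_{0x}\neq0$ for all $x\in\Phi$, where $0$ is the vacuum. The matrix $T=\mathrm{diag}(T_x)$ has finite order $N$. Since $\rho$ is a representation,

$$S=TUT=UTU,\qquad STS^{-1}=U,\qquad SUS^{-1}=T,\qquad (ST)^3=I. \tag{1}$$

In particular $U=T^{-1}ST^{-1}$ is symmetric, and every $U_{0x}$ is nonzero. The fusion matrices $(N_a)_{bc}=N_{ab}^c$ obey Verlinde's formula

$$N_a=SD_aS^{-1},\qquad D_a:=\mathrm{diag}(S_{ax}/S_{0x})_{x\in\Phi}. \tag{2}$$

So the entries of $D_a$ are algebraic integers. Because $S$ is invertible, the $D_a$ span the diagonal matrices. Hence *a matrix commuting with every $D_a$ is diagonal*.

**The Galois action on $S$** [BG, CG1]. The entries of $S$ lie in a cyclotomic field $F=\mathbb Q[\xi_M]$, where $\xi_M=e^{2\pi i/M}$. We take $M$ to be a multiple of $6N$. For $\ell$ in the group $\mathbb Z_M^*$ of units mod $M$, let $\sigma_\ell$ be the automorphism $\xi_M\mapsto\xi_M^\ell$, acting entrywise on matrices. There are signed permutation matrices $G_\ell$ with

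$$\sigma_\ell(S)=G_\ell S=SG_\ell^{-1}. \tag{3}$$

This classical consequence of Verlinde's formula concerns $S$ alone. It shows that $\sigma_\ell$ fixes $S^2$. As the $G_\ell$ are rational, it also gives $G_\ell G_m=G_{\ell m}$. Clearly $\sigma_\ell(T)=T^\ell$.

**Braiding** [MS; BK, Chapters 2–3]. The primary fields are the simple objects of a semisimple ribbon category, with tensor product multiplicities $N_{ab}^c$. Write $\theta$ for its twist, $\mu_{X,Y}$ for the double braiding of $X\otimes Y$, and $\mathrm{tr}$ for the quantum trace. Then

$$\theta_{X\otimes Y}=\mu_{X,Y}\,(\theta_X\otimes\theta_Y),\qquad \theta_a=T_a/T_0,\qquad \mathrm{tr}\,\mu_{a,b}=S_{ab}/S_{00}. \tag{4}$$

The quantum trace is cyclic, and closing the last strand of the braiding of $a\otimes a$ gives the scalar $\theta_a$. Our convention for $S$ is that of [CG2]. The matrix used in [BK] is its inverse.

### 2.2. A presentation at prime power level

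**Lemma 1.** *Let $n>1$ be a prime power. Then $\mathrm{SL}_2(n)$ is presented by the generators $t$, $u$ and $g_\ell=\mathrm{diag}(\ell,1/\ell)$, for $\ell\in\mathbb Z_n^*$, with the relations*

$$t^n=1,\qquad tut=utu,\qquad g_\ell g_m=g_{\ell m},\qquad g_\ell t=t^{\ell^2}g_\ell,\qquad g_\ell s=t^\ell u^{1/\ell}t^\ell,$$

*where $s:=tut$ and $1/\ell$ is the inverse of $\ell$ mod $n$.*

*Proof.* The matrices generate $\mathrm{SL}_2(n)$ and satisfy the relations. Let $E$ be the abstract group so presented. By the second relation, conjugation by $s$ interchanges $t$ and $u$. Thus $u^n=1$, and $s,t$ generate $E$. The elements $g_\ell t^y$ form a subgroup $B$, which contains $g_{-1}=s^{-2}$.

Let $X$ be the union of the cosets $Bst^x$ and $Bu^x$, for $x$ mod $n$. Right multiplication by $s$ interchanges $Bst^x$ and $Bu^x$. Right multiplication by $t$ permutes the cosets $Bst^x$. When $x$ is a unit, $Bu^x$ is one of these, since the last relation gives $Bu^x=Bst^{-1/x}$. When $x$ is not a unit, $x-1$ is one, and so

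$$Bu^xt=Bu^{x-1}t^{-1}s\subseteq X.$$

The finite set $X$ contains $1$ and is stable under $s$ and $t$. Therefore $X=E$.

An element of $Bst^x$ maps to a matrix whose lower left entry is a unit. The element $g_\ell t^yu^x$ maps to a matrix with bottom row $(-x/\ell,\,1/\ell)$, and this matrix is the identity only if $\ell=1$ and $x=y=0$. So $E\to\mathrm{SL}_2(n)$ is injective. ∎

### 2.3. The trace of a rotation

For $a\in\Phi$ and an integer $q\ge1$, put

$$A_{a,q}:=U^qD_aU^{-q}.$$

The next lemma is our only use of the braiding.

**Lemma 2.** *The $(b,c)$ entry of $A_{a,q}$ is a sum of $(N_a^q)_{bc}$ terms, each of which is a $q$th root of $T_c/T_b$.*

*Proof.* Number tensor factors from $0$, and let $\tau_i$ braid the factors in positions $i$ and $i+1$. Products are read from right to left. On $X_n:=b\otimes a^{\otimes n}$ define

$$R_n:=\theta_a\,\tau_{n-1}\cdots\tau_1\tau_0^2 .$$

For $\delta=\tau_{q-1}\cdots\tau_0$, the braid relations give $\tau_0\delta^j=\delta^j\tau_j$ when $0\le j<q$. Hence $(\delta\tau_0)^q=\delta^{q+1}$, which is the full twist on $q+1$ strands. By (4), this says $R_q^{\,q}=\theta_b^{-1}\theta_{X_q}$.

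Thus $R_q$ acts on the space $\mathrm{Hom}(c,X_q)$, of dimension $(N_a^q)_{bc}$, and its $q$th power there is the scalar $T_c/T_b$. Let $P_{bc}$ be its ordinary trace on this space. It suffices to prove $P=A_{a,q}$.

Fix $x\in\Phi$. On $X_n\otimes x$ put $\mu_n:=\mu_{X_n,x}=\tau_n\cdots\tau_1\tau_0^2\tau_1\cdots\tau_n$, and define

$$f(n,k):=\mathrm{tr}\big(R_n\,\mu_n\,(\theta_a\tau_n^2)^k\big).$$

For $n\ge2$ we have $R_n=\tau_{n-1}R_{n-1}$ and $\mu_n=\tau_n\mu_{n-1}\tau_n$, and $R_{n-1}$ commutes with $\tau_n$. Cyclicity and the braid relation give

$$\begin{aligned}
f(n,k)&=\theta_a^k\,\mathrm{tr}\big(\tau_n^{2k+1}\tau_{n-1}\tau_n\,R_{n-1}\mu_{n-1}\big)\\
&=\theta_a^k\,\mathrm{tr}\big(\tau_{n-1}\tau_n\tau_{n-1}^{2k+1}\,R_{n-1}\mu_{n-1}\big)\\
&=\theta_a^{k+1}\,\mathrm{tr}\big(\tau_{n-1}^{2k+2}\,R_{n-1}\mu_{n-1}\big)=f(n-1,k+1).
\end{aligned}$$

The first two traces are taken on $X_{n-1}\otimes x\otimes a$. In the second, $\tau_n$ occurs once and braids two copies of $a$, so closing the last strand replaces it by $\theta_a$.

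Consequently $f(q,0)=f(1,q-1)$. Decomposing $X_q$ into simple objects gives

$$f(q,0)=\sum_cP_{bc}\,S_{cx}/S_{00}.$$

On the other side, $R_1\mu_1=\mu_{b,\,a\otimes x}\,\theta_a\tau_1^2$, because both equal $\theta_{b\otimes a\otimes x}/(\theta_b\theta_x)$. Also $\theta_a\tau_1^2$ acts as $T_y/T_x$ on each simple summand $y$ of $a\otimes x$. Hence

$$f(1,q-1)=\sum_yN_{ax}^y\,(T_y/T_x)^q\,S_{by}/S_{00}.$$

In matrix form, $PS=ST^qN_a^{\mathsf T}T^{-q}$. Transposing (2) gives $N_a^{\mathsf T}=S^{-1}D_aS$, and so $P=U^qD_aU^{-q}$. ∎

### 2.4. Separating the primes

For each prime $p$ dividing $M$, choose an integer $e_p$ which is $1$ modulo the $p$-part of $M$ and $0$ modulo the complementary factor. Put

$$T_{(p)}=T^{e_p},\qquad U_{(p)}=U^{e_p},\qquad S_{(p)}=T_{(p)}U_{(p)}T_{(p)},\qquad H_p=\langle T_{(p)},U_{(p)}\rangle .$$

Then $T=\prod_pT_{(p)}$ and $U=\prod_pU_{(p)}$.

**Proposition 3.** *The groups $H_p$ commute with one another. Moreover $S=\prod_pS_{(p)}$ and $S_{(p)}=U_{(p)}T_{(p)}U_{(p)}$.*

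*Proof.* Take distinct primes $p,p'$ dividing $M$, named so that $p'$ is odd. Write $M=qr$, where $r$ is the $p'$-part of $M$.

Suppose the $(b,c)$ entry of $A_{a,q}$ is nonzero, and let $\omega$ be a $q$th root of $T_c/T_b$. The entry lies in $F$, and by Lemma 2 it lies in $\omega\,\mathbb Z[\xi_q]$. So $\omega\in F$. Since $M$ is even, every root of unity in $F$ has order dividing $M$. Therefore $(T_c/T_b)^r=\omega^M=1$. We have shown that $T^r$ commutes with every $A_{a,q}$.

It follows that $U^{-q}T^rU^q$ commutes with every $D_a$. So it is diagonal, and equals its transpose $U^qT^rU^{-q}$. Thus $T^r$ commutes with $U^{2q}$, and hence with $U^q$, whose order is odd.

Taking powers, $T_{(p)}$ commutes with $U_{(p')}$. Conjugating by $S$, we see that $U_{(p)}$ commutes with $T_{(p')}$. So $H_p$ commutes with $H_{p'}$, and $S=TUT=\prod_pS_{(p)}$.

Conjugation by $S_{(p)}$ therefore acts on $H_p$ as conjugation by $S$ does, by interchanging $T_{(p)}$ and $U_{(p)}$. It also fixes $S_{(p)}$, which gives the last assertion. ∎

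### 2.5. The Galois action on $U$ and $T$

**Proposition 4.** *For all $\ell\in\mathbb Z_M^*$, we have $\sigma_\ell(U^\ell)=U$ and $G_\ell T=T^{\ell^2}G_\ell$.*

*Proof.* We first show that

$$\sigma_\ell(U^\ell)=\lambda_\ell\,U \tag{5}$$

for some scalar $\lambda_\ell$, and then that $\lambda_\ell=1$. If (5) holds for $\ell$ and $m$, then it holds for $\ell m$, with $\lambda_{\ell m}=\sigma_\ell(\lambda_m)^\ell\lambda_\ell$. So each claim need only be checked on generators of $\mathbb Z_M^*$.

*Step 1: existence of the scalar.* Let $q$ be a prime not dividing $M$. Raising to the $q$th power is additive mod $q$ on algebraic integers. By Fermat's little theorem, $\sigma_q(z)\equiv z^q\pmod q$ for every $z$ in the ring of integers $\mathbb Z[\xi_M]$ of $F$. Lemma 2 therefore gives

$$\sigma_q(A_{a,q})\equiv T^{-1}N_a^q\,T=UD_a^qU^{-1}\pmod q, \tag{6}$$

where the equality follows from (2) and $U=T^{-1}ST^{-1}$. We also have $D_a^q\equiv\sigma_q(D_a)\pmod q$.

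Fix an integer $d>0$ such that $dU$ and $dU^{-1}$ have entries in $\mathbb Z[\xi_M]$. Then all entries of

$$d^2\big(\sigma_q(A_{a,q})-U\sigma_q(D_a)U^{-1}\big)$$

lie in $q\,\mathbb Z[\xi_M]$. But this matrix depends only on $a$ and on $q$ mod $M$, so it takes finitely many values. A nonzero element of $\mathbb Z[\xi_M]$ is divisible by only finitely many primes. Hence, for all sufficiently large primes $q$ and all $a$,

$$\sigma_q(U^q)\,\sigma_q(D_a)\,\sigma_q(U^q)^{-1}=U\sigma_q(D_a)U^{-1}.$$

The $\sigma_q(D_a)$ span the diagonal matrices, so $\sigma_q(U^q)=U\Lambda$ with $\Lambda$ diagonal. Both $U$ and $U\Lambda$ are symmetric, so $U_{0x}\Lambda_{xx}=U_{0x}\Lambda_{00}$ for all $x$. As $U_{0x}\ne0$, the matrix $\Lambda$ is scalar.

This proves (5) for all large primes. They generate $\mathbb Z_M^*$, because by the Chinese remainder theorem each class contains a positive integer with no small prime factor.

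*Step 2: the scalar is a cube root of unity.* Write $\lambda=\lambda_\ell$. By (3), the left side of (5) is $SG_\ell^{-1}T^{\ell^2}G_\ell S^{-1}$. So (5) is equivalent to

$$T^{\ell^2}=\lambda\,G_\ell TG_\ell^{-1}. \tag{7}$$

Also $\sigma_\ell^2(S)=G_\ell SG_\ell^{-1}$. Applying $\sigma_\ell^2$ to $(ST)^3=I$ now gives $\lambda^3=1$. Raising (5) to the power $e_p$, we obtain

$$\sigma_\ell(U_{(3)}^\ell)=\lambda\,U_{(3)},\qquad \sigma_\ell(U_{(p)}^\ell)=U_{(p)}\quad(p\neq3). \tag{8}$$

*Step 3: the scalar is $1$.* Write $M=3^kM'$ with $M'$ prime to $3$. Since $2$ is a primitive root mod $3^k$, the following two kinds of $\ell$ generate $\mathbb Z_M^*$.

Suppose $\ell\equiv1\pmod{3^k}$. By (8), $\sigma_\ell(S_{(3)})=\lambda S_{(3)}$, and $\sigma_\ell(S_{(p)})\in H_p$ for $p\ne3$. Hence $G_\ell=\sigma_\ell(S)S^{-1}$ lies in $\lambda\prod_{p\neq3}H_p$, and so commutes with $T_{(3)}$. Raising (7) to the power $e_3$ gives $T_{(3)}=\lambda T_{(3)}$. So $\lambda=1$.

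Suppose $\ell\equiv2\pmod{3^k}$ and $\ell\equiv1\pmod{M'}$. By (8), $\sigma_\ell$ fixes $S_{(p)}$ for $p\neq3$. It fixes $S^2$, and hence it fixes $S_{(3)}^2$. The braid relation in Proposition 3 implies

$$S_{(3)}^2=\big(T_{(3)}U_{(3)}^2\big)^2=\big(T_{(3)}^2U_{(3)}\big)^2,$$

since all three equal $(T_{(3)}U_{(3)})^3$. But $\sigma_\ell(T_{(3)}U_{(3)}^2)=\lambda\,T_{(3)}^2U_{(3)}$ by (8). So $\lambda^2=1$, and again $\lambda=1$.

Equations (5) and (7) are now the two assertions. ∎

### 2.6. The congruence property

**Theorem 5.** *In any RCFT, let $N$ be the order of $T$. Then $\rho$ is trivial on $\Gamma(N)$. Moreover the entries of $S$ lie in $\mathbb Q[\xi_N]$, and $G_\ell T=T^{\ell^2}G_\ell$ for all $\ell\in\mathbb Z_N^*$.*

*Proof.* Apply $\sigma_\ell$ to $S=TUT$. By Proposition 4,

$$\sigma_\ell(S)=G_\ell S=T^\ell U^{1/\ell}T^\ell. \tag{9}$$

The right side depends only on $\ell$ mod $N$. So $S$ has entries in $\mathbb Q[\xi_N]$, and $\ell\mapsto G_\ell$ is a homomorphism on $\mathbb Z_N^*$.

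Let $p$ be a prime dividing $N$, and let $n$ be the $p$-part of $N$, so that $T_{(p)}^n=I$. Identify $\mathbb Z_n^*$ with the group of $\ell\in\mathbb Z_N^*$ satisfying $\ell\equiv1\pmod{N/n}$. For such $\ell$, factor (9) over the commuting groups $H_{p'}$ and cancel the $S_{(p')}$ with $p'\ne p$. This leaves

$$G_\ell S_{(p)}=T_{(p)}^\ell U_{(p)}^{1/\ell}T_{(p)}^\ell .$$

Together with Propositions 3 and 4, this shows that $T_{(p)},U_{(p)},G_\ell$ satisfy all the relations of Lemma 1.

Now write any $\gamma\in\Gamma(N)$ as a word $w(t,u)$. Since $\gamma$ is the identity mod $n$, Lemma 1 gives $w(T_{(p)},U_{(p)})=I$. The same is true for primes $p$ dividing $M$ but not $N$, because then $H_p$ is trivial. By Proposition 3,

$$\rho(\gamma)=w(T,U)=\prod_p w(T_{(p)},U_{(p)})=I.\qquad ∎$$

For odd $N$ this contains Theorem 4 of [CG2], and for general $N$ it is their Conjecture 3. It also makes the conclusion of their Theorem 2 unconditional.

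The facts in §2.1 belong to the Moore–Seiberg framework in which [CG2] is set. That paper draws on the braiding through Bantay's formula, which is the case $q=2$, $b=0$ of Lemma 2, whereas we use all $q$ and $b$. No positivity is assumed, so nonunitary theories are included.

## 3. Examples

### 3.1. A lattice theory

For the lattice $\sqrt n\,\mathbb Z$ with $n$ even, we have $\Phi=\mathbb Z/n\mathbb Z$, $S_{ab}=n^{-1/2}e^{2\pi iab/n}$ and $\theta_a=e^{\pi ia^2/n}$. A finite Fourier transform gives

$$(A_{a,q})_{bc}=\delta_{c,\,b+qa}\;e^{\pi i(qa^2+2ab)/n}.$$

The $q$th power of the exponential is $\theta_{b+qa}/\theta_b$, as Lemma 2 requires. Each sum has at most one term, so here (6) is an equality.

### 3.2. The Lee–Yang model

Here $\Phi=\{0,a\}$ with $a\otimes a=0\oplus a$. So $N_a^q=F_{q-1}I+F_qN_a$, where the $F_j$ are the Fibonacci numbers. For primes $q\equiv\pm2\pmod 5$ not dividing $M$, we have $\sigma_q(D_a)=I-D_a$, and hence $\sigma_q(A_{a,q})=T^{-1}(I-N_a)T$. Then (6) reduces to the classical congruences $F_{q-1}\equiv1$ and $F_q\equiv-1\pmod q$.
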